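\documentclass[12pt,journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathcal S}
\DeclareMathOperator{\wt}{wt}
\title{The Seven Characteristic-Independent Terms for Distance-Preserving Extensions of Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n$ have $k$ distinct prime factors and be coprime to a prime power $q$. The cyclic code with check
polynomial $\Phi_n$ has minimum distance $2^k$. Let $M_q(n)$ be the largest dimension of a
multiplier-invariant cyclic supercode with the same distance. Zhu and Wu found three terms of $n-M_q(n)$
which are independent of the characteristic when the prime powers in $n$ are large, and left open whether
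the characteristic can act at the fourth scale. We prove that the first seven terms are independent of the
characteristic. This is best possible: for every $k\ge9$, two characteristics can differ at the eighth
scale. For $k\le8$ and large prime powers we obtain a closed formula for $M_q(n)$, valid over every
admissible field, together with all optimal generator polynomials. The formula can fail for $k=9$. It holds
for every $k$ if at most seven prime factors of $n$ are less than $2^k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Removing a factor from the generator polynomial of a cyclic code enlarges the code and may lower its
minimum distance. Let $n=P_1\cdots P_k$ be coprime to $q$, where the $P_i=p_i^{a_i}$ are powers of
distinct primes. The code over $\F_q$ generated by $(X^n-1)/\Phi_n(X)$ has dimension $\varphi(n)$ and
distance $2^k$. Among its supercodes of distance $2^k$, consider those generated by products of cyclotomic
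polynomials, or equivalently the cyclic ones invariant under all multipliers. Let $M_q(n)$ be their
greatest dimension. Can $M_q(n)$ be written down explicitly, and how much of it depends on the field?

Bhagat and Sarma determined the distance of the starting code and of its extension by the constants. Their
results are recalled by Castellanos, Morales Solis, and Tizziotti~\cite{cmt}, who adjoin instead the
component whose order is the least prime factor of $n$. Zhu and Wu~\cite{zw} introduced $M_q(n)$ and
reduced its computation to a finite optimization. They also expanded it for large $P_i$. For a divisor
$d_e=\prod_ip_i^{e_i}$ of $n$ put
\[
 z(e)=|\{i:e_i=0\}|,\qquad h(e)=\prod_{i:e_i>0}p_i^{a_i-e_i},
\]
and for $s\ge1$ let $\Omega_s=\{d_e:z(e)=s,\ 2^{s-1}\le h(e)<2^s\}$. The terms and the scales of the
expansion are
\[
 A_s(n)=\sum_{d\in\Omega_s}\varphi(d),\qquad
 R_s(n)=\sum_{|I|=s}\frac{n}{\prod_{i\in I}P_i},
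\]
where $I\subseteq\{1,\ldots,k\}$. One has $A_s\le2^{s-1}R_s$, and $R_{s+1}=o(R_s)$ for fixed $k\ge s$ as
$\min_iP_i\to\infty$. Theorem~11 of~\cite{zw} states that
\begin{equation}\label{eq:old}
 0\le n-M_q(n)-A_1-A_2-A_3\le R_4
\end{equation}
if $\min_iP_i\ge14\bigl(k+2\binom k2+4\binom k3\bigr)$. The same paper gives lengths at which two
characteristics differ at the scale $R_{10}$. It leaves open whether they can differ at the scale $R_4$
\cite[Sec.~VII-B]{zw}.

In this paper we locate the first scale at which the characteristic matters. Theorem~\ref{thm:seven} shows
that
\[
 0\le n-M_q(n)-A_1-\cdots-A_7\le R_8
\]
whenever $\sum_i1/P_i\le2^{-9}$. In particular the question above has a negative answer.
Corollary~\ref{cor:sharp} shows, for every $k\ge9$, that the difference between two characteristics can
be a fixed positive proportion of $R_8$. Hence there is no eighth characteristic-independent term.

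For $k\le8$ and large $P_i$ there is no remainder. Theorem~\ref{thm:exact} gives $n-M_q(n)=\sum_sA_s(n)$
and lists the optimal generators. For example, let $n=2^a3^b5^c7^d$ with all four prime powers at least
$128$. Over every admissible field, one optimal generator is the product of thirteen cyclotomic
polynomials. Their orders are the four numbers $n/P_i$, the six numbers $n/(p_lP_iP_j)$ with
$p_l\in\{2,3\}$ and $i,j,l$ distinct, and $2^{a-2}$, $5^{c-1}$, $7^{d-1}$. The exact formula also holds
for any $k$ if at most seven of the $p_i$ are below $2^k$. Theorem~\ref{thm:nine} shows that it can fail
for $k=9$.

The sets $\Omega_s$, the counting of faces behind the lower bound, and the shape of the extremal word are
taken from~\cite{zw}. The new part is Theorem~\ref{thm:dist}, a distance bound proved by induction on the
number of primes. A minimal counterexample is shown to be radial in each prime $p\ge5$, which develops the
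exceptional-slice argument of~\cite[Lemma~6 and Prop.~15]{zw}. We then prove that it is unchanged when two
primes exchange the roles of top index and zero index. This symmetry leaves a family of linear
congruences, which cannot all be met at small weight.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} derives the expansion and the exact
formula from the distance bound, which is proved in Sections~\ref{sec:structure} and~\ref{sec:proof}.
Section~\ref{sec:sharp} treats sharpness. The appendices contain estimates for the primes $2,3$ and a
numerical lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectra}
For a set $\Sp$ of divisors of $n$, let $D_\Sp$ be the cyclic code generated by the product of the
$\Phi_d$ with $d\mid n$ and $d\notin\Sp$. These $d$ are the \emph{omitted} orders, and their totients add
up to the redundancy. The \emph{order spectrum} of a word $c$ is the set of $d\mid n$ with
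$\Phi_d\nmid c(X)$. We call $\Sp$ \emph{feasible} if $n\in\Sp$ and $d(D_\Sp)\ge2^k$; the distance is then
exactly $2^k$. Feasibility depends only on the characteristic $\lambda$, so we also write $M_\lambda(n)$.
A characteristic is \emph{admissible} if $\lambda\nmid n$, and we allow $\lambda=0$. Put
\[
 \Omega=\bigcup_{s\ge1}\Omega_s,\qquad \eta(n)=\sum_{i=1}^k\frac1{P_i}.
\]
For $k\ge2$ the set $\Omega_k$ is empty.

We quote two results of~\cite{zw}. The first is its Theorem~1. Let $n=mp^{b+s}$ with $p\nmid m$, $b\ge0$
and $s\ge1$, and put $\Sp_u=\{d\mid m:dp^u\in\Sp\}$. Then $\min\{2p^s,d(D_\Sp)\}$ depends only on
$\Sp_0\cap\cdots\cap\Sp_b$ and $\Sp_{b+1},\ldots,\Sp_{b+s}$. The second is from its Section~VII-B. For a
prime $r\nmid m$ and $\lambda$ admissible for $mr$,
\begin{equation}\label{eq:extend}
 (r-1)M_\lambda(m)\le M_\lambda(mr)\le(r-1)M_\lambda(m)+m.
\end{equation}
These are used only to list the generators at even lengths and in Corollary~\ref{cor:sharp}.

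\subsection{Contractions and types}
Fix a field $\F$ of characteristic $\lambda$ and a finite set $J$ of primes different from $\lambda$,
called \emph{axes}. Let $G_p=\mathbb Z[1/p]/\mathbb Z$, and let $H_j$ be its subgroup of order $p^j$. A
\emph{word on $J$} is a finitely supported function $w:\prod_{p\in J}G_p\to\F$. Its weight $\wt(w)$ is the
size of its support. We write $\delta$ for the indicator of the origin on any set of axes.

Fixing the coordinate $x$ on axis $p$ gives a \emph{slice} $w_x$, a word on $J\setminus\{p\}$. A
\emph{contraction of depth $u\ge0$} on this axis is a word
\[
 \sum_{x\in C}w_x-\sum_{x\in C'}w_x,
\]
where $C\ne C'$ are cosets of $H_u$ in the same coset of $H_{u+1}$. The contraction of depth $*$ is
$\partial_p^*w=\sum_xw_x$. No contraction increases weight.

Let $u=(u_p)_{p\in J}$ have entries in $\{0,1,\ldots\}\cup\{*\}$. Applying a contraction of depth $u_p$ on
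every axis $p$ gives a linear functional, a \emph{full contraction of type $u$}. These are the cuboid
evaluations used to test cyclotomic divisibility; see~\cite[Sec.~2]{klms}. If one of them is nonzero on
$w$, we call $u$ a \emph{type of $w$}. The \emph{mass} of $u$ is $\prod_{u_p\ne*}2p^{u_p}$. A word
\emph{avoids} an interval if none of its types has mass in the interval. It has \emph{at most $z$ stars} if
each of its types has at most $z$ entries $*$. If $w$ avoids $[T_0,T)$, then so does $\partial_p^*w$, and a
contraction of depth $u$ on axis $p$ avoids $[T_0/2p^u,T/2p^u)$.

\begin{lemma}\label{lem:transfer}
Let $t\ge1$ and $\min_iP_i\ge2^{t-1}$. Suppose that each order $d_e$ in the spectrum of a word $c$ of
length $n$ satisfies $z(e)\le t$ and $d_e\notin\Omega$. Extended by zero to a word on
$\{p_1,\ldots,p_k\}$, the word $c$ has at most $t$ stars and avoids $[2^{k-1},2^k)$.
\end{lemma}

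\begin{proof}
Identify $\mathbb Z/p^a\mathbb Z$ with $H_a$, and extend scalars. For $u<a$, the contractions of depth $u$
restricted to $H_a$ span the same space as the characters which are trivial on $H_u$ but not on $H_{u+1}$.
These are the characters of order $p^{a-u}$. For $u\ge a$ or $u=*$ they span the trivial character. Thus $u$
is a type of $c$ exactly when its spectrum contains $d_e$, where $e_i=a_i-u_{p_i}$ if $u_{p_i}<a_i$ and
$e_i=0$ otherwise. Such a type has at most $z(e)\le t$ stars.

If all finite entries satisfy $u_{p_i}<a_i$, the mass is $2^{k-z(e)}h(e)$. This lies in $[2^{k-1},2^k)$
only for $d_e\in\Omega$. Otherwise $u$ has at most $t-1$ stars, and its mass is at least
$2^{k-t+1}\min_iP_i\ge2^k$.
\end{proof}

Part (c) of the next lemma is the present form of~\cite[Lemma~12]{zw}.

\begin{lemma}\label{lem:basic}
Let $w\ne0$ be a word and $p$ an axis.
\begin{enumerate}
\item[(a)] There is a least finite $u$ for which some contraction $g$ of depth $u$ on axis $p$ is nonzero.
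The word $w$ is $H_u$-periodic on this axis, and $\wt(w)\ge p^u\wt(g)$. If $\partial_p^*w=0$, then
$\wt(w)\ge2p^u\wt(g)$.
\item[(b)] If a contraction of depth other than $0$ is nonzero, there is a least finite $u\ge1$ with a
nonzero contraction $g$, and $\wt(w)\ge p^{u-1}\wt(g)$.
\item[(c)] Some type of $w$ has mass at most $\wt(w)$.
\item[(d)] If $w$ has at most $z$ stars, so does every linear combination of its slices, and
$\partial_p^*w$ has at most $z-1$ stars.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\ne0$ in $\F$, induction on $u$ shows that all contractions of depth less than $u$ vanish exactly
when $w$ is $H_u$-periodic. The support is finite, so the least $u$ exists. Over each position in the
support of $g$, the restriction of $w$ to axis $p$ occupies a coset of $H_u$, and at least two cosets if
its sum is zero. This proves (a). For (b), apply (a) to the word of sums over the cosets of $H_1$. For (c),
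use induction on $|J|$, passing to $\partial_p^*w$ if it is nonzero and to $g$ otherwise.

For (d), suppose that a full contraction on $J\setminus\{p\}$ is nonzero on a combination of slices.
Applied to $w$ it gives a nonzero word on axis $p$, which has a nonzero contraction of finite depth. The
assertion about $\partial_p^*w$ is immediate.
\end{proof}

\subsection{Radial words}
The \emph{sphere} $j\ge1$ on axis $p$ is $H_j\setminus H_{j-1}$, of size $\varphi(p^j)$, and sphere $0$ is
$\{0\}$. A word is \emph{radial} on $p$ if its slices are constant on each sphere. It is \emph{trivial} on
$p$ if only the slice at $0$ can be nonzero.

On a radial axis let $\partial_p^u$ be a contraction with $C=H_u$. Every contraction of depth $u$ is then
$0$ or $\pm\partial_p^u$. The difference $\partial_p^u-\partial_p^*$ involves only slices outside $H_u$.
Put
\[
 E_p=\partial_p^*-\partial_p^0 .
\]
If $w$ is supported in $H_1$ on axis $p$, then $E_pw$ is $p$ times the slice on sphere one. Let $N_p(w)$ be
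the number of positions on the other axes at which some slice $w_x$ with $x\ne0$ is nonzero. Then
$\wt(E_pw)\le N_p(w)$. Since $\wt(w)\ge\wt(w_0)+(p-1)N_p(w)$ and $\wt(\partial_p^0w)\le\wt(w_0)+N_p(w)$, we
have
\begin{equation}\label{eq:N}
 \wt(w)\ge\wt(\partial_p^0w)+(p-2)N_p(w).
\end{equation}
If $\partial_p^0w=0$, then $\wt(w)\ge pN_p(w)$.

For a set $M$ of primes put $\sigma(M)=\sum_{p\in M}(p-1)$. Let $\sigma_\ell$ be the least value of
$\sigma$ on $\ell$ primes $\ge5$, so that
\[
 (\sigma_1,\ldots,\sigma_8)=(4,10,20,32,48,66,88,116).
\]
Let $\Pi_j$ be the product of the first $j$ terms of the sequence $2,2,4,6,10,12,\ldots$ of numbers
$\max\{2,p-1\}$, with $\Pi_j=1$ for $j\le0$. Part (b) below is a radial version of the distance bound for
Berman codes~\cite{nk}.

\begin{lemma}\label{lem:radial}
Let $w\ne0$ be a word on $k$ axes, radial on all axes $p\ge5$.
\begin{enumerate}
\item[(a)] For each axis $p\ge5$ on which $w$ is nontrivial, take the size of the outermost sphere met by
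the support. The sum of these sizes is at most $\wt(w)$.
\item[(b)] If $w$ has at most $z$ stars, then $\wt(w)\ge\Pi_{k-z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support is a disjoint union of \emph{cells}, each a product of spheres on the axes $p\ge5$ and of
points on the axes $2,3$. A noncentral sphere in a cell has size at least four. Hence the size of a cell is
at least the sum of the sizes of its noncentral spheres, and at least twice this sum if there are two or
more. This gives (a).

For (b), sum $w$ over a maximal set of axes for which the result is nonzero. At least $k-z$ axes remain,
and the sums along each of them vanish. A nonzero line in direction $p$ then has at least
$\max\{2,p-1\}$ nonzero entries, and these bounds multiply.
\end{proof}

\section{The first seven terms and the optimal generators}\label{sec:main}

\begin{theorem}\label{thm:seven}
Let $1\le t\le7$ and $\eta(n)\le2^{-t-2}$. In every admissible characteristic,
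\[
 0\le n-M_\lambda(n)-\sum_{s=1}^tA_s(n)\le R_{t+1}(n).
\]
In particular, if $\eta(n)\le2^{-9}$, the optimal dimensions in two admissible characteristics differ by at
most $R_8(n)$.
\end{theorem}

For $t=3$ this gives~\eqref{eq:old} as soon as $\min_iP_i\ge32k$, a linear condition in place of a cubic
one.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $\eta(n)\le2^{-k-1}$. Suppose that $k\le8$, or that at most seven of the $p_i$ are less
than $2^k$. In every admissible characteristic,
\[
 M_\lambda(n)=n-\sum_{s=1}^{k-1}A_s(n).
\]
If $n$ is odd, the unique optimal generator is $\prod_{d\in\Omega}\Phi_d$. If $n$ is even, the optimal
generators are obtained from this product by replacing $\Phi_d$ by $\Phi_{2d}$ for an arbitrary set of odd
$d\in\Omega$.
\end{theorem}

Both results rest on the following bound. The induction requires a real parameter $T$.

\begin{theorem}\label{thm:dist}
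Let $w\ne0$ be a word on $k$ axes which avoids $[T/2,T)$, where $0<T\le2^k$. Then $\wt(w)\ge T$ provided
that one of the following holds.
\begin{enumerate}
\item[(H1)] The word has at most seven stars.
\item[(H2)] At most seven axes satisfy $p\le T$.
\item[(H3)] $T\le128$ or $T=256$.
\end{enumerate}
\end{theorem}

For the lower bound on the redundancy we refine the face count of~\cite[Sec.~VI]{zw}. Fix $t\ge1$. For
$d_e\in\Omega_1\cup\cdots\cup\Omega_t$, the \emph{face with corner $d_e$} consists of the divisors obtained
by letting the zero indices of $e$ vary freely. For $d\mid n$, let $\rho(d)$ be the sum of the totients of
the corners of all faces containing $d$.

\begin{lemma}\label{lem:faces}
Let $\eta(n)\le2^{-t-2}$. Every feasible spectrum omits an order on each face. Moreover
$\rho(d)\le\frac23\varphi(d)$, unless $d$ lies on exactly one face and is its corner or twice its odd
corner. In that case $\rho(d)=\varphi(d)$. Consequently the redundancy of a feasible spectrum is at least
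\begin{equation}\label{eq:lower}
 \sum_{s=1}^tA_s(n)+\sum_{d\ \mathrm{omitted}}\bigl(\varphi(d)-\rho(d)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the face with corner $d_e\in\Omega_s$. Take a point indicator on each free axis. On each fixed
axis take the difference of the indicators of two cosets of $H_{a_i-e_i}$ in $H_{a_i-e_i+1}$. Their tensor
product has weight $2^{k-s}h(e)<2^k$, and its spectrum lies in the face. This proves the first assertion.

If $d$ lies on one face only, then $\varphi(d)/\rho(d)$ is an integer, equal to one just in the stated
cases. Now let $d=d_e$ lie on at least two faces. Their sets of free axes are pairwise incomparable.
Indeed, equal sets give the same face, and if $I\subsetneq I'$, the value of $h$ at the second corner would
divide the value at the first while exceeding it.

Let $V=\{i:e_i>0,\ p_i^{a_i-e_i}<2^t\}$. Every axis outside $V$ is free on each face through $d$. Such a
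face is therefore determined by its free axes in $V$, and there is at least one of these by
incomparability. For $i\in V$ we have $\varphi(p_i^{e_i})\ge P_i/2^{t+1}$. Hence
\[
 \frac{\rho(d)}{\varphi(d)}\le\prod_{i\in V}\Bigl(1+\frac{2^{t+1}}{P_i}\Bigr)-1\le\exp(1/2)-1<\frac23 .
\]
Finally, the sum of $\rho$ over the omitted orders counts every corner at least once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The lower bound is~\eqref{eq:lower}. For the upper bound, retain the orders $d_e\notin\Omega$ with
$z(e)\le t$. This spectrum is feasible by Lemma~\ref{lem:transfer} and Theorem~\ref{thm:dist} under (H1).
The orders whose indices vanish on a given set $I$ have total dimension $n/\prod_{i\in I}P_i$. Thus the
omitted orders with $z(e)>t$ cost at most $R_{t+1}(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:transfer} with $t=k$, and by (H3) or (H2), the complement of $\Omega$ is feasible.
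Lemma~\ref{lem:faces} with $t=k-1$ shows that it is optimal. It also shows that an optimal spectrum omits
exactly one order on each face, the corner or twice an odd corner, and nothing else.

If $n$ is even, say $p_1=2$, then $a_1\ge k+1$. Apply the truncation theorem quoted in
Section~\ref{sec:prelim} with $p=2$, $s=k$ and $b=a_1-k\ge1$. Omitting $2d$ in place of an odd $d$ does not
change $\Sp_0\cap\cdots\cap\Sp_b$, so all these choices are feasible.
\end{proof}

\section{The structure of a word of small weight}\label{sec:structure}

For a set $J$ of axes put $K=J\cap\{2,3\}$ and $L=J\setminus K$. The following lemma starts the inductions.
It is proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
Let $v\ne0$ be a word on $K\subseteq\{2,3\}$, and let $s=|K|$.
\begin{enumerate}
\item[(a)] If $v$ avoids $[\min\{2^{s-1},T/2\},T)$, then $\wt(v)\ge T$.
\item[(b)] If $T>2^s$ and $v$ avoids $[2^s,T)$, then $\wt(v)\ge T/2$.
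\item[(c)] If $v$ avoids $[2^{s+1},T)$ and $\wt(v)<T/8$, then the zero vector is the only type of $v$.
\end{enumerate}
\end{lemma}

\subsection{Words with a trivial axis}
We shall compare $\partial_p^*\partial_r^0w$ with $\partial_p^0\partial_r^*w$. Their difference avoids an
interval which is too high, by a factor of two, for Theorem~\ref{thm:dist} to apply. The next lemma covers
this range.

\begin{lemma}\label{lem:trivial}
Assume Theorem~\ref{thm:dist} for at most $k$ axes. Let $v\ne0$ be a word on $k$ axes, radial on $L$, which
avoids $[T/2,T)$ with $T\le2^{k+1}$ and satisfies (H1) or (H2). Suppose that $L$ is empty or that $v$ is
trivial on some axis in $L$. Then $\wt(v)\ge T/\kappa$, where $\kappa=3$ if $5\in L$ and $\kappa=2$
otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of nontrivial axes in $L$. We may assume $T>2^k$. Let $\tau$ be the number
of trivial axes in $L$. Replacing their primes by new primes larger than $\max\{T,\lambda,5\}$ preserves
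the weight and the hypotheses and does not increase $\kappa$, so we do this. If all axes in $L$ are
trivial, then $v=v'\otimes\delta$, where $v'$ avoids $[T/2^{\tau+1},T)\supseteq[2^{|K|},T)$.
Lemma~\ref{lem:small}(b) applies.

Otherwise let $p$ be the largest nontrivial axis, and suppose that $\wt(v)<T/\kappa$. If $\partial_p^0v=0$,
take the least depth $u\ge1$ with a nonzero contraction $g$. Theorem~\ref{thm:dist} gives
$\wt(g)\ge T/2p^u$, so $\wt(v)\ge T/2$, a contradiction. Hence $\partial_p^0v\ne0$, and its weight is at
least $T/2\kappa$ by induction. Since $\kappa(p-2)\ge9$, inequality~\eqref{eq:N} yields
\[
 N_p(v)<\min\Bigl\{\frac{T}{4(p-2)},\frac T{16}\Bigr\}.
\]

Choose a trivial axis $p'\in L$. Deleting it from $E_pv$ gives the word
$D=\partial_p^*\partial_{p'}^0v-\partial_p^0\partial_{p'}^*v$ on $k-2$ axes. This word avoids $[T/4,T/2)$
and has weight at most $N_p(v)$. Let $r\in L\setminus\{p\}$ be one of the $t$ other nontrivial axes of $v$.
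Suppose that $D$ has a nonzero contraction of depth other than $0$ on $r$, and take $u,g$ as in
Lemma~\ref{lem:basic}(b). As $T/4r^u\le2^{k-3}$, Theorem~\ref{thm:dist} applies to $g$. It gives
$\wt(D)\ge T/4r\ge T/(4(p-2))$, which is impossible. So only depth $0$ occurs on these $t$ axes.

Apply $\partial_r^0$ on each of them and delete the remaining trivial axes of $L$. With $T'=T/2^{t+1}$, the
resulting word $D'$ on $K$ has weight at most $2^{-t}\wt(D)<T'/8$, by Lemma~\ref{lem:basic}(a). It avoids
$[T'/2^\tau,T')$, and $T'/2^\tau\le2^{|K|+1}$ because $k=|K|+t+\tau+1$. By Lemma~\ref{lem:small}(c), every
type of $E_pv$ is therefore zero outside the $\tau$ trivial axes. Its mass is at most $2^{k-1}$ or greater
than $T$. Thus $E_pv$ avoids $[T/2,T)$.

It follows that $\partial_p^0v=\partial_p^*v-E_pv$ avoids $[T/2,T)$ as well as $[T/4,T/2)$. Adjoin a
trivial axis with a new large prime. The word $\delta\otimes\partial_p^0v$ on $k$ axes then avoids
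$[T/2,T)$, and it inherits (H2) from $v$.

It also inherits (H1). Indeed, $\partial_p^*v\ne0$ because $\wt(\partial_p^0v)>N_p(v)$. Under (H1) the word
$\partial_p^*v$ has at most six stars, and it is trivial on $\tau$ axes, so $\tau\le6$. Hence $E_pv$ and
$\partial_p^0v$ have at most six stars. The induction hypothesis now gives
$\wt(\partial_p^0v)\ge T/\kappa$, a contradiction.
\end{proof}

\subsection{Affine words}
Let $w$ be radial on $L$, and let $M\subseteq L$ be nonempty. We call $w$ \emph{affine on $M$ with slope
$B$} if $B$ is a word on $J\setminus M$ and
\[
 E_pw=-B\otimes\delta\qquad(p\in M).
\]
For $p\in M$ and $j\ge1$ define words on $J\setminus M$ by
\[
 F=\Bigl(\prod_{r\in M}\partial_r^*\Bigr)w,\qquad
 C_{p,j}=(\partial_p^j-\partial_p^*)\Bigl(\prod_{r\in M\setminus\{p\}}\partial_r^*\Bigr)w .
\]
For a position $x$ on $J\setminus M$, the \emph{fiber} over $x$ is the word $w(x,\cdot)$ on $M$. Let
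$c_p(x)$ be the size of the outermost noncentral sphere on axis $p$ met by this fiber, or zero if there is
none. Put $c_p=\max_xc_p(x)$. For $0<m<T$, let $y(m)\ge0$ be the integer with $T/2\le2^{y(m)}m<T$.

\begin{lemma}\label{lem:affine}
Let $w$ avoid $[T/2,T)$ and be affine on $M$ with slope $B\ne0$. Let $\xi$ be a full contraction on
$J\setminus M$ of mass $\mu$. Then
\begin{align}
 \xi F+y(\mu)\,\xi B&=0 &&\text{if $\mu<T$ and $y(\mu)\le|M|$,}\label{eq:one}\\
 \xi F+y(2p^j\mu)\,\xi B+\xi C_{p,j}&=0 &&\text{if $2p^j\mu<T$ and $y(2p^j\mu)<|M|$.}\label{eq:two}
\end{align}
We have $c_p(x)\ge p-1$ if $B(x)\ne0$, and $c_p(x)\ge\varphi(p^{j+1})$ if $C_{p,j}(x)\ne0$. Moreover
\begin{equation}\label{eq:weight}
 \wt(w)\ge\sum_{p\in M}\sum_xc_p(x)\ge\sum_{p\in M}c_p+(\wt(B)-1)\,\sigma(M).
\end{equation}
\end{lemma}

\begin{proof}
Each $E_rw$ is trivial on the other axes of $M$. So applying $\partial_r^0=\partial_r^*-E_r$ on $y$ axes of
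$M$, and $\partial_r^*$ on the rest, gives $F+yB$. Replacing one remaining $\partial_p^*$ by $\partial_p^j$
adds $C_{p,j}$. Followed by $\xi$, these are full contractions of masses $2^y\mu$ and $2^y\cdot2p^j\mu$.
This proves~\eqref{eq:one} and~\eqref{eq:two}.

The bounds on $c_p(x)$ hold because $E_p$ and $\partial_p^j-\partial_p^*$ involve only slices outside $H_0$
and $H_j$, respectively. Applying Lemma~\ref{lem:radial}(a) to each fiber gives~\eqref{eq:weight}.
\end{proof}

\subsection{Reduction to affine words}

\begin{proposition}\label{prop:structure}
Assume Theorem~\ref{thm:dist} for fewer than $k$ axes. Let $w$ be a word on $k$ axes which avoids
$[T/2,T)$, where $2^{k-1}<T\le2^k$ and $0<\wt(w)<T$. Suppose that (H1) or (H2) holds, or that $T=2^k$ with
$k\in\{8,9\}$. Then $L\ne\varnothing$, and a translate of $w$ is radial on $L$ and affine on $L$ with
nonzero slope.
\end{proposition}

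\begin{proof}
In each case the assumption gives
\begin{equation}\label{eq:section}
 \wt(g)\ge T/2p^u\quad\text{for every nonzero contraction $g$ of depth $u$ on an axis $p$.}
\end{equation}
By Lemma~\ref{lem:basic}(a), no $\partial_p^*w$ vanishes. Put $\ell=|L|\ge k-2$.

\emph{The word is radial.}
Fix $p\in L$. An \emph{unequal pair} consists of two cosets of some $H_u$, in one coset of $H_{u+1}$, on
which the slices are constant but different. By~\eqref{eq:section} an unequal pair carries weight at least
$T/2$. Hence no two unequal pairs are disjoint.

Take a minimal coset on which the slices are not constant, say a coset of $H_{u+1}$. The slices are
constant on each of its $p\ge5$ cosets of $H_u$, and all but one of these values must agree. Translate the
exceptional coset to $H_u$. A sphere outside $H_{u+1}$ on which the slices varied would contain a second,
disjoint unequal pair. So $w$ is radial on $p$.

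Write $N_p=N_p(w)$. From~\eqref{eq:N} and~\eqref{eq:section} we obtain
\begin{equation}\label{eq:Nbound}
 pN_p<T,\qquad\text{and}\qquad 2(p-2)N_p<T\quad\text{if }\partial_p^0w\ne0 .
\end{equation}

\emph{Some $E_pw$ with $p\in L$ is nonzero.}
We show that a nonzero word $v$ on $k'$ axes, radial with $E_pv=0$ on all axes $p\ge5$, has weight at least
$T'$ if it avoids $[T_0,T')$ with $T_0\le\min\{T'/2,2^{k'-1}\}$. If there is no axis $p\ge5$, this is
Lemma~\ref{lem:small}(a). Otherwise fix one and use induction on $k'$. If $\partial_p^0v=\partial_p^*v$ is
nonzero, it avoids $[T_0/2,T')$, and the hypothesis applies to it. If it is zero, the contraction $g$ of
least depth $u$ has weight at least $T'/2p^u$, and $\wt(v)\ge2p^u\wt(g)$.

Since $\wt(w)<T$, the assertion follows. In particular $L\ne\varnothing$, and a slope of $w$ on $L$ cannot
be zero.

\emph{The exchange words.}
For distinct $p,r\in L$ put
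\[
 D_{pr}=\partial_p^*\partial_r^0w-\partial_p^0\partial_r^*w=\partial_r^0E_pw-\partial_p^0E_rw .
\]
This word on $k-2$ axes avoids $[T/4,T/2)$. It satisfies (H1) or (H2), the former automatically if $k\le9$.
Over each point of its support, $w$ is nonzero somewhere off the origin of the axes $p,r$. Therefore
\begin{equation}\label{eq:D}
 \wt(w)\ge(\min\{p,r\}-1)\wt(D_{pr}).
\end{equation}
Thus $\wt(D_{pr})<T/4$, and $\wt(D_{pr})<T/6$ if $5$ is one of its axes. Lemma~\ref{lem:trivial} gives
\begin{equation}\label{eq:exchange}
 D_{pr}=0\quad\text{if $\ell=2$ or if $D_{pr}$ is trivial on some axis of $L\setminus\{p,r\}$.}
\end{equation}

\emph{The number of axes is bounded.}
Suppose that $w$ is trivial on two axes $r,r'\in L$. For any other $p\in L$ we get $D_{pr}=0$, hence
$E_pw=0$. This was excluded above. Under (H2) with $k\ge9$ there are two such axes, by~\eqref{eq:Nbound}.

Now suppose (H1) and $k\ge12$. If $\partial_p^0w=0$ for some $p\in L$, then
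$N_p\ge\wt(\partial_p^*w)\ge\Pi_{k-7}$. This contradicts~\eqref{eq:Nbound}, since $5\Pi_5=4800>2^{12}$. A
nontrivial axis $p\in L$ has $N_p\ge\Pi_{k-8}\ge96\cdot2^{k-12}$, so~\eqref{eq:Nbound} gives $p\le23$. At
least three axes of $L$ are then trivial. We conclude that $k\le11$, and that (H1) holds if $k\ge10$.

Call an axis \emph{large} if $p\ge11$. Let $M$ be the set of large axes and $m=|M|\ge k-4$.

\emph{The case $m\le1$.}
Here $\ell\le3$ and $T\le2^{\ell+2}$. A cell with two noncentral spheres is too large unless they lie on the
axes $5,7$, with $\ell=3$, $k=5$, and $w$ trivial or not on the large axis. In that event $N_7\ge4$, so
$\partial_7^0w=0$ by~\eqref{eq:Nbound}. The nonzero word $\partial_7^*w=E_7w$ has weight less than $T/7$. It
is trivial on the large axis, because no cell is noncentral on both that axis and $7$. This contradicts
Lemma~\ref{lem:trivial}.

Hence $E_pw=-B_p\otimes\delta$ for each $p\in L$, with $B_p$ a word on $K$. By~\eqref{eq:exchange} all
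$B_p$ are equal, as required. From now on let $m\ge2$.

\emph{The word is affine on the large axes.}
Let $p\in L$ and $r\in M\setminus\{p\}$. We first claim that
\begin{equation}\label{eq:nosquare}
 \text{no point of the support has $x_p\ne0$ and $x_r\notin H_1$.}
\end{equation}
Otherwise the slice at $(x_p,x_r)$ has weight at least $\Pi_{k-9}$. Then
$pN_p\ge5\cdot110\,\Pi_{k-9}>2^k$, contrary to~\eqref{eq:Nbound}.

Next let $p<r$ be large, and suppose $D_{pr}\ne0$. By~\eqref{eq:exchange} we have $\ell\ge3$, and $D_{pr}$
is nontrivial on every axis of $L'=L\setminus\{p,r\}$. So $\wt(D_{pr})\ge\sigma(L')$.

For $k\ge10$ this bound doubles. Indeed, $D_{pr}$ has at most six stars, so each of its nonzero slices has
weight at least two. For each axis of $L'$ there are then two cells which are noncentral on it, or one cell
which is noncentral on it and on another axis. The count in the proof of Lemma~\ref{lem:radial}(a) gives
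$\wt(D_{pr})\ge2\sigma(L')$.

Now $(p-1)\sigma(L')\ge40$ for $\ell=3$. For $\ell\ge4$ both factors are at least $10$, and their sum is at
least $\sigma_{\ell-1}$. So $(p-1)\sigma(L')\ge10(\sigma_{\ell-1}-10)$, which is at least
\[
 100,\ 220,\ 380,\ 560,\ 780,\ 1060\qquad\text{for }\ell=4,5,6,7,8\text{ and }\ell\ge9 .
\]
Since $k\le\min\{\ell+2,11\}$, inequality~\eqref{eq:D} gives $\wt(w)\ge2^k$ in every case. Thus $D_{pr}=0$
for all large $p,r$.

Consequently, applying $\partial^*$ on $i$ large axes and $\partial^0$ on the others gives a word $W_i$
which depends only on $i$. By~\eqref{eq:nosquare}, $E_pE_rw$ is supported in $H_1$ on the other large axes.
It is therefore determined by its contractions of depths $0$ and $*$ there, which are the second
differences of the $W_i$. So $E_pE_rw$ vanishes for all large pairs or for none.

In the latter case the largest axis $r$ has $N_r\ge\sigma(M\setminus\{r\})$. Then
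\[
 rN_r\ge130,\ 374,\ 722,\ 1288,\ 2262\qquad\text{for }m=2,3,4,5\text{ and }m\ge6,
\]
which contradicts~\eqref{eq:Nbound}. Hence $E_pE_rw=0$. By~\eqref{eq:nosquare}, each $E_pw$ with $p\in M$ is
trivial on the other large axes. Together with $D_{pr}=0$, this shows that $w$ is affine on $M$, say with
slope $B$.

\emph{The slope is trivial on $5$ and $7$.}
Suppose that $B$ is nontrivial on $r\in\{5,7\}$. A nonzero slice of $B$ on this axis has the same weight as
the corresponding slice of $E_pw$, hence weight at least $\Pi_{k-9}$. Each fiber over the support of $B$
has weight at least $\sigma(M)$. So~\eqref{eq:Nbound} gives
\[
 r\,\Pi_{k-9}\,\sigma(M)<T .
\]
As $\sigma(M)\ge22,38,56,78,106$ for $m=2,3,4,5$ and $m\ge6$, this forces $k=9$, $m=5$, $r=5$ and
$\sigma(M)\le102$.

In this remaining case $J\setminus M=\{2,3,5,7\}$, the slope is trivial on $7$, and $4\le\wt(B)\le6$.
Theorem~\ref{thm:dist} on the axes $2,3,5$, with parameter $8$, shows that $B$ has there a type of mass $4$
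or $6$. With depth $0$ on axis $7$ we obtain $\xi$ of mass $\mu\in\{8,12\}$ such that $\xi B\ne0$. Note that
$y(\mu)\le5$.

If $C_{p,1}\ne0$ for two large primes, then~\eqref{eq:weight} gives
$\wt(w)\ge4\cdot78+10^2+12^2>512$. So $C_{p,1}=0$ for one of the two smallest primes $p\in M$. The second
smallest prime is either $13$, with $T>5\cdot78$, or $17$, with $T>5\cdot94$. In both cases $2p\mu<T$.
By~\eqref{eq:one} and~\eqref{eq:two}, the integer $y(\mu)-y(2p\mu)\in[1,5]$ vanishes in $\F$. This is
impossible, since $\lambda\notin\{2,3,5\}$.

Finally let $r\in L\cap\{5,7\}$. For $p\in M$ we now have $E_pE_rw=0$, so $E_rw$ is trivial on $M$
by~\eqref{eq:nosquare}. As $m\ge2$, the word $D_{rp}$ is trivial on a large axis, and it vanishes
by~\eqref{eq:exchange}. Hence $\partial_p^0E_rw=\partial_r^0E_pw$. This says that $w$ is affine on all
of~$L$.
\end{proof}

\section{Proof of the distance bound}\label{sec:proof}

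For $U>1$ let $\nu=\lceil\log_2U\rceil$, and for $x<U/2$ define
\[
 \beta_U(x)=\nu-1-i,\qquad\text{where}\quad U/2^{i+2}\le x<U/2^{i+1}.
\]
Thus $\beta_{T/\mu}(x)=y(\mu)-y(2x\mu)$, and $3\le\beta_U(x)\le\nu-1$ for $x\ge5$. For a prime $p\ge5$ put
$\gamma_U(p)=\varphi(p^{j+1})$, where $j$ is the largest positive integer such that $2p^j<U$ and
$\beta_U(p^j)\ne0$ in $\F$. If there is no such integer, take $j=0$. The following lemma is proved in
Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
Let $L$ be a set of $\ell\ge1$ primes $p\ge5$ with $\lambda\notin L$, and let $1<U\le2^{\ell+1}$. Suppose
that $U\le128$, or $U=256$, or $U\le256$ and $\lambda=7$. Then $\sum_{p\in L}\gamma_U(p)\ge U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We use induction on $k$, the case $k=0$ being clear. The hypotheses (H1)--(H3) pass to contractions. Let
$w$ be a counterexample. If $T\le2^{k-1}$, then $\partial_p^*w=0$ by induction, and
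Lemma~\ref{lem:basic}(a) gives $\wt(w)\ge T$. So $T>2^{k-1}$. Under (H3) this means that $k\le7$ or
$(k,T)=(8,256)$.

By Proposition~\ref{prop:structure}, we may take $w$ affine on $L$ with slope $B\ne0$. Put $\ell=|L|$ and
$b=\wt(B)$. Every $p\in L$ is nontrivial, so $p<T$, and (H2) forces $k\le7$. Thus either (H1) holds or
$(k,T)=(8,256)$.

Apply Lemma~\ref{lem:affine} with $M=L$. Let $\xi_*$ be the sum of all entries of a word on $K$. The
restriction on $y$ in~\eqref{eq:two} always holds. That in~\eqref{eq:one} holds unless $K=\{2,3\}$ and
$\xi=\xi_*$. With this exception, subtraction gives
\begin{equation}\label{eq:C}
 \xi C_{p,j}=\beta_U(p^j)\,\xi B\qquad(U=T/\mu,\ 2p^j<U).
\end{equation}

\emph{Case 1: $|K|\le1$, or $\xi_*F=\xi_*B=0$.}
Choose $\xi$ of least mass $\mu$ with $\xi B\ne0$. Then $\mu\le b$ and $U=T/\mu\le2^{\ell+1}$. A full
contraction of smaller mass kills $B$. It kills $F$, by~\eqref{eq:one} or by the assumption of this case.
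So it kills $C_{p,j}$ whenever $2p^j<U$, by~\eqref{eq:two}.

If moreover $\beta_U(p^j)\ne0$ in $\F$, then $C_{p,j}\ne0$ by~\eqref{eq:C}, and $\wt(C_{p,j})\ge\mu$ by
Lemma~\ref{lem:basic}(c). Thus each $p\in L$ has $c_p(x)\ge\gamma_U(p)$ at $\mu$ or more positions $x$.
Inequality~\eqref{eq:weight} gives $\sum_p\gamma_U(p)<U$.

It remains to check that Lemma~\ref{lem:num} applies. This is clear if $T=256$ or $U\le128$. Suppose that
(H1) holds and $U>128$, and let the type of $\xi$ have $z$ stars. Then $U\le2^{\ell+z}$, so $\ell+z\ge8$ and
$\xi F=0$. If $\ell+z\ge9$, we would also have $\xi(F+B)=0$, which is false. Hence $U\le256$ and $y(\mu)=7$.
Now~\eqref{eq:one} gives $\lambda=7$. The lemma applies and gives a contradiction.

\emph{Case 2: $K=\{2,3\}$, and $\xi_*F$, $\xi_*B$ are not both zero.}
Here $\lambda\notin\{2,3\}$. If $k\ge9$, then (H1) would give $\xi_*F=\xi_*(F+B)=0$. So $k=\ell+2\le8$.
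From $b\sigma_\ell<2^{\ell+2}$ we get $b\le3$, and $b=1$ if $\ell\le4$. By Lemma~\ref{lem:small}(a) with
parameter $4$, the slope has a type of mass two. Hence~\eqref{eq:C} gives
\[
 c_p\ge\gamma_U(p),\qquad U=T/2 .
\]
The values $\beta_U(p^j)$ lie in $[3,\ell]$, so they vanish only if $\lambda=\beta_U(p^j)=5$.

When $b=1$ we translate and scale so that $B=\delta$. Let $Q$ be the number of positions $x\ne0$ with
$F(x)\ne0$. We claim that
\begin{equation}\label{eq:rows}
 Q\ge3\cdot2^{k-4}\qquad(b=1,\ k\ge4).
\end{equation}
Let $f=\partial_3^*F$, a word on axis $2$, and let $\varepsilon_i$ be $2^{-i}$ times the indicator of $H_i$.
The contractions of depth $j$ of $\varepsilon_i$ agree with those of $\delta$ if $j\ge i$, and vanish if
$j<i$. By~\eqref{eq:one}, the word $f+(k-2-j)\delta$ has no nonzero contraction of depth $j$, for
$0\le j\le k-2$. Therefore $f+(k-2)\delta-\sum_{i=1}^{k-2}\varepsilon_i$ is $H_{k-1}$-periodic.

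On the spheres $k-1,k-2,k-3$ the word $f$ thus takes values of the form $c$, $c+2^{2-k}$ and
$c+3\cdot2^{2-k}$. These are distinct, so at most one is zero. This proves~\eqref{eq:rows}. Setting aside
one position at which each $c_p$ is attained, we also obtain
\begin{equation}\label{eq:Q}
 \wt(w)\ge\sum_{p\in L}c_p+Q-\ell .
\end{equation}

\emph{Case 2a: $\ell\ge3$, and $\lambda\ne5$ or $\ell\le4$.}
No $\beta_U(p^j)$ vanishes. So $\gamma_U(p)=\varphi(p^i)$ for the least power $p^i\ge T/4$, and
$\gamma_U(p)\ge T/5$. This excludes $\ell\ge5$.

For $\ell=3$ we have $T>\sigma_3=20$, so $\gamma_U(5)\ge20$ and $T>6+10+12$. Then $\gamma_U(7)\ge42$ and
$T>10+12+16$, contrary to $T\le32$. For $\ell=4$ we have $\gamma_U(5)\ge20$ and $\gamma_U(7)\ge42$, so
$T>10+12+16+18$. Then $\gamma_U(11),\gamma_U(13)\ge110$ and $T>16+18+20+22$, contrary to $T\le64$.

\emph{Case 2b: $\lambda=5$ and $\ell=5$.}
Here $64<T\le128$, and every $p\in L$ below $T/8$ has $c_p\ge p(p-1)\ge42$. Hence $\sum_pc_p$ is at least
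$78$. It is at least $96$ if $T>88$, and at least $114$ if $T>104$. Since $\sigma(L)\ge62$,
inequality~\eqref{eq:weight} gives $b=1$. By~\eqref{eq:rows} and~\eqref{eq:Q}, the weight is at least $97$,
$115$ and $133$ in the three ranges. In each range this is at least $T$.

\emph{Case 2c: $\lambda=5$ and $\ell=6$.}
Here $128<T\le256$, and some $p\in L$ has $c_p<T/5$. We have $\gamma_U(7)\ge42$, and $\gamma_U(7)\ge294$ if
$T>196$. Hence $11\le p<T/4$ and $C_{p,1}=0$. So $\beta_U(p)=5$, that is, $y(2p)=2$.

By~\eqref{eq:two}, $\xi_*F+2\xi_*B=0$, and both terms are nonzero. The word therefore has a type with eight
stars, so $T=256$. Using~\eqref{eq:two} with $\xi_*$ again, we find $C_{r,j}\ne0$ whenever $r^j<128$ and
$r^j\notin[16,32)$. It follows that $c_r\ge130$ for every $r\in L$ other than $17,19,23,29,31$. Thus
$\sum_rc_r\ge114+130$ and $b=1$. Now~\eqref{eq:Q} gives $\wt(w)\ge244+48-6>256$.

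The last two cases follow the calculations for the primes $2,3,5,7$ in the appendix of~\cite{zw}.

\emph{Case 2d: $\ell=2$.}
The fiber over the origin has weight at least $10$, so $\wt(w)\ge10+Q\ge13$. Hence $13<T\le16$, and
$y(2)=2$, $y(4)=1$, $y(12)=0$. Let $g$ be the difference of the two slices of $F$ in $H_1$ on axis $2$,
taking the slice at $0$ first.

By~\eqref{eq:one}, the word $g$ on axis $3$ has sum $-2$. Also $g+\delta$ is $H_1$-periodic, and the sums of
$g$ over cosets of $H_1$ are constant within each coset of $H_2$. Some coset of $H_2$ therefore contains
three cosets of $H_1$ with nonzero sums. At least two of them miss the origin, and $g$ is a nonzero constant
on each of these. So $Q\ge6$ and $\wt(w)\ge16$.

\emph{Case 2e: $\ell=1$.}
Let $L=\{p\}$, so $4<T\le8$. The word is supported in $H_1$ on axis $p$, and its slice on sphere one is
$-\delta/p$. If $w_0$ is the central slice, then $\wt(w)=\wt(w_0)+p-1$ and
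$\partial_p^0w=F+\delta=w_0+\delta/p$. By~\eqref{eq:one}, $F$ has no type of mass four, so $F+\delta\ne0$.

Now~\eqref{eq:Nbound} gives $p=5$ and $T>6$. So $\wt(F+\delta)\ge4$ by~\eqref{eq:section}, while
$\wt(w_0)\le3$. Hence $w_0(0)=0$, $F(0)=-4/5$ and $\wt(F)=4$. Moreover $F$ has no type of mass $4$ or $6$,
and $F+\delta$ has none of mass $2$.

Call a coset of $H_1\times H_1$ a \emph{block}; it has two rows and three columns. As $(0,0)$ is not a type
of $F$, the difference of the two rows is constant in each block. A nonzero block thus has weight at least
two, and a block of weight two has nonzero sum. In particular $F$ occupies at most two blocks.

The type $(*,1)$ is absent, so the sums over triples of columns are constant within cosets of $H_2$. At most
two of them are nonzero, so all vanish, and the total sum is zero. The type $(1,*)$ is absent, so the sums
over pairs of rows are also constant within cosets of $H_2$. If they did not all vanish, exactly two would
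be nonzero and equal, and the total would be nonzero. Hence every block has sum zero, and $F$ occupies only
the block of the origin.

In this block $F+\delta$ has equal row sums, equal column sums, and total one. So the two rows of $F$ differ
by the constant $-1/3$, and its column through the origin has sum $-2/3$. This gives $F(0)=-1/2$. Since
$\lambda\ne3$, we have $-1/2\ne-4/5$. This last contradiction completes the proof.
\end{proof}

\section{The dependence on the characteristic at the eighth scale}\label{sec:sharp}

We use the word introduced in~\cite[Secs.~IV and VII-A]{zw}. Let $L_i$ be the subgroup of order $p_i$ in
$\mathbb Z/n\mathbb Z$, and put
\[
 Z=\delta-\sum_{i=1}^kp_i^{-1}\mathbf1_{L_i}.
\]
Its weight is at most $1+\sum_i(p_i-1)$. Its Fourier coefficient at a character of order $d_e$ is
$1-\theta(e)$, where $\theta(e)=|\{i:e_i<a_i\}|$.

\begin{theorem}\label{thm:nine}
Let the prime factors of $n$ be
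\[
 13,\ 37,\ 41,\ 43,\ 47,\ 53,\ 59,\ 61,\ 131,
\]
and let $\eta(n)\le2^{-10}$. In every admissible characteristic,
\[
 n-M_\lambda(n)=\sum_{s=1}^8A_s(n)+
 \begin{cases}\min_i\varphi(P_i),&\lambda=2,\\0,&\lambda\ne2.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $w$ be a nonzero word of weight less than $512$ whose spectrum misses $\Omega$. By
Lemma~\ref{lem:transfer} and Proposition~\ref{prop:structure}, a translate of $w$ is affine on all nine
axes. Here $F$ and $B\ne0$ are scalars. Since $\varphi(131^2)>512$, we have $C_{131,1}=0$. As $y(262)=0$,
equation~\eqref{eq:two} gives $F=0$. Equation~\eqref{eq:one} gives $F+8B=0$, so $\lambda=2$.

For $\lambda\ne2$ the complement of $\Omega$ is therefore feasible, and it is optimal by
Lemma~\ref{lem:faces} with $t=8$. For $\lambda=2$, the full contraction of $w$ with depth $0$ on axis $p_i$
and $*$ elsewhere is $F+B\ne0$. So $P_i$ lies in the spectrum of every such $w$. Omitting $\Omega$ and any
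one $P_i$ is thus feasible, which gives the upper bound on the redundancy.

For the lower bound when $\lambda=2$, note that $\wt(Z)\le477$. The spectrum of $Z$ consists of the $d_e$
with $\theta(e)$ even. For $d_e\in\Omega$ we have $h(e)<256$, and the possibilities are as follows.
\[
\begin{array}{c|ccccc}
 h(e)&1&13&37,\ldots,61&131&169\\\hline
 z(e)&1&4&6&8&8\\
 \theta(e)&1&5&7&9&9
\end{array}
\]
A feasible spectrum must therefore omit some $d_e\notin\Omega$ with $\theta(e)\le8$. Then $P_i\mid d_e$ for
some $i$. If $d_e=P_i$, it lies on no face, so $\varphi(d_e)-\rho(d_e)=\varphi(P_i)$. Otherwise
$\varphi(d_e)\ge12\varphi(P_i)$, and $\varphi(d_e)-\rho(d_e)\ge4\varphi(P_i)$ by Lemma~\ref{lem:faces}. The
result follows from~\eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:sharp}
For every $k\ge9$ there is a sequence of odd lengths with $k$ prime factors and $\min_iP_i\to\infty$ such
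that
\[
 M_\lambda(n)-M_2(n)>\frac{R_8(n)}{1300}
\]
for every admissible $\lambda\ne2$.
\end{corollary}

\begin{proof}
For $k=9$, let each $P_i$ in Theorem~\ref{thm:nine} be the largest power of its base not exceeding a large
number $x$. Then $R_8(n)=\sum_iP_i\le9x$ and $\min_i\varphi(P_i)>12x/(13\cdot131)$, which suffices.

Suppose that the inequality holds at length $m$, and let $\Delta$ be the least value of its left side. For
a prime $r\nmid2m$, inequality~\eqref{eq:extend} gives $M_\lambda(mr)-M_2(mr)\ge(r-1)\Delta-m$. Also
$R_8(mr)=rR_8(m)+R_7(m)$. So the inequality holds at length $mr$ for all sufficiently large $r$.
\end{proof}

No positive characteristic $\lambda$ satisfies the formula of Theorem~\ref{thm:exact} for all $k$. Let $b$
be a large multiple of $\lambda$. By the prime number theorem we can choose $k=2b-1$ primes in
$(2^{b-1},2^b)$. Take exponents with $\eta(n)\le2^{-k-1}$. Every $d_e\in\Omega$ has $h(e)=1$ or $h(e)$
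prime, so $\theta(e)\in\{1,b+1\}$. The spectrum of $Z$ thus misses $\Omega$, while $\wt(Z)<2^k$. By
Lemma~\ref{lem:faces}, the redundancy exceeds $\sum_sA_s(n)$. We have not determined whether the formula
holds for all $k$ in characteristic zero when the $P_i$ are sufficiently large.

\appendices

\section{Words on the axes two and three}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
When $s=2$, the slices on axis $2$ are called rows and those on axis $3$ columns. A \emph{pair} of rows is a
coset of $H_1$. In this case $\lambda\notin\{2,3\}$.

(a) If no type has mass less than $T$, apply Lemma~\ref{lem:basic}(c). Otherwise $s=2$, $T>2$, and the total
sum of $v$ is nonzero. Suppose that $\wt(v)<T$. Let $j,i\ge1$ be least with $2^j\ge T/2$ and $3^i\ge T/2$.
The row sums form a nonzero $H_j$-periodic word, and the column sums form a nonzero $H_i$-periodic word.

If the two rows of every pair were equal, the weight would be at least $2\cdot3^i\ge T$. So some pair has a
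nonzero difference $g$. The word $g$ has no type of mass less than $T/2$, so its sum is zero. Its least
depth $u$ satisfies $\wt(g)\ge2\cdot3^u\ge T/2$. Counting the other nonzero rows, we obtain
\[
 \wt(v)\ge2\cdot3^u+2^j-2 .
\]
The first two summands are even and at least $T/2$. If they differ, the right side is at least $T$. Hence
both equal $2$, so $T\le4$ and $\wt(v)\le3$.

The column sums now show that $v$ has exactly three nonzero entries, all equal. The two rows of each pair
have equal sums. Since $\lambda\notin\{2,3\}$, they contain equally many of these entries. The weight would
then be even, a contradiction.

(b) For $s=0$ there is no such word. For $s=1$ the least depth $u$ has $2p^u\ge T$, and $\wt(v)\ge p^u$. Let
$s=2$. Suppose that the least depth on one axis $p$ is $u\ge1$. The corresponding contraction has no type
of mass less than $T/2p^u$. Then $\wt(v)\ge T/2$ by Lemma~\ref{lem:basic}(a) and~(c).

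We may therefore assume that both axes have nonzero contractions of depth $0$. Let $j,i\ge1$ be least with
$2^j\ge T/4$ and $3^i\ge T/4$. A difference of columns of depth $0$ is $H_j$-periodic, so all rows in some
coset $C$ of $H_j$ are nonzero. Likewise the difference of the rows in a pair is $H_i$-periodic, so a pair
of unequal rows carries weight at least $3^i$. Thus $\wt(v)\ge2^j+3^i-2$. Since $2^j\ne3^i$, we have
$2^j+3^i-1\ge T/2$.

Suppose that $\wt(v)<T/2$. Then $\wt(v)=2^j+3^i-2$. So $v$ is supported on the rows in $C$, one unequal pair
carries weight $3^i$, and every other row in $C$ has weight one. As $2^{j+1}<T$, the types
$(1,*),\ldots,(j,*)$ are absent. The sums over pairs are therefore constant within cosets of $H_{j+1}$, and
so they all vanish.

If $j\ge2$, another pair in $C$ has weight $2<3^i$. Its rows are equal, and its sum is nonzero. If $j=1$,
then $i=1$, and the unequal pair has three entries, each equal to $c$ or $-c$ for some $c\ne0$. Their sum is
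again nonzero. Both cases are contradictory.

(c) The case $s=0$ is clear. Let $s=1$, and suppose that a nonzero type occurs. Lemma~\ref{lem:basic}(b)
gives a depth $u\ge1$ with $2p^u\ge T$ and $\wt(v)\ge p^{u-1}\ge T/6$.

Let $s=2$. If a depth other than $0$ occurs on axis $2$, take $u,g$ as in Lemma~\ref{lem:basic}(b), and let
$i$ be the least depth of $g$. The type $(u,i)$ has mass $2^{u+2}3^i\ge8$, so this mass is at least $T$.
Then $\wt(v)\ge2^{u-1}3^i\ge T/8$. Hence only depth $0$ occurs on axis $2$.

If a depth other than $0$ occurs on axis $3$, take $u,g$ in the same way. Now $g$ has sum zero, so
$\wt(g)\ge2$. The type $(0,u)$ has mass $4\cdot3^u\ge T$. Hence $\wt(v)\ge2\cdot3^{u-1}\ge T/6$, a
contradiction.
\end{proof}

\section{The numerical lemma}\label{app:num}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Write $\beta=\beta_U$, $\gamma=\gamma_U$ and $\Gamma=\sum_{p\in L}\gamma(p)$, and suppose that $\Gamma<U$.
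We have $\Gamma\ge\sigma_\ell$, and $\sigma_\ell\ge2^{\ell+1}$ for $\ell\le4$. So $\ell\ge5$ and $U>48$.

\emph{The range $48<U\le64$.}
If $\gamma(p)>p-1$ for some $p\in L$, then $\Gamma\ge48+16$. Hence $\lambda\mid\beta(p)$ for all $p\in L$
below $U/2$. The possible values $3,4,5$ are pairwise coprime, so these primes lie in one interval
$[x,2x)$. At most one prime of $L$ is at least $U/2$, so the interval contains four primes of $L$. Then all
primes of $L$ are at least $11$, and $\Gamma\ge78$.

\emph{The range $64<U\le128$.}
Here $\ell\ge6$, and $\beta=5$ exactly on $[U/8,U/4)$. First let $\lambda=5$. Then $5\notin L$ and
$\gamma(7)\ge42$, so $\Gamma\ge10+12+16+18+22+28=106$. Hence $U>106$, which gives
$\gamma(11),\gamma(13)\ge110$ and $\Gamma\ge150$.

Now let $\lambda\ne5$. A prime in $[U/8,U/4)$ has $\gamma(p)\ge110$, so $L$ contains no such prime. There
are four subranges.
\begin{itemize}
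\item If $U\le88$, at least four primes of $L$ are at least $U/4$. They are distinct and odd, so
$\Gamma\ge U$.
\item If $88<U\le104$, then $13,17,19\notin L$, and $\beta(5)=3$, $\beta(11)=4$. So $\gamma(5)\ge20$ or
$\gamma(11)\ge110$. Accordingly $\Gamma\ge6+10+20+22+28+30=116$ or $\Gamma\ge4+6+22+28+30+36=126$.
\item If $104<U\le122$, then $17,19,23\notin L$. Also $\beta(25)=5$, so $\gamma(5)\ge100$. Hence
$\Gamma\ge6+10+12+28+30+36=122$.
\item If $122<U\le128$, the same holds, and in addition $29\notin L$. Hence
$\Gamma\ge6+10+12+30+36+40=134$.
\end{itemize}

\emph{The range $128<U\le256$.}
Here $\ell\ge7$. If $\lambda=7$, then $\beta(p^j)$ vanishes only for $p^j\ge U/4$. So
$\gamma(p)\ge\varphi(p^i)\ge U/5$, where $p^i$ is the least power of $p$ which is at least $U/4$. This gives
$\Gamma>U$.

Finally let $U=256$ and $\lambda\ne7$. Then $\beta(x)$ is the number of binary digits of $x$. Since
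$\beta(125)=\beta(121)=7$, every prime other than $7$, $13$ and those in $[17,61]$ has $\gamma(p)\ge130$.
Among these remaining primes, $\gamma(p)<130$ only in the following cases.
\[
\begin{array}{c|l|c}
 \lambda&\text{values of }\gamma(p)\text{ below }130&\Gamma\text{ is at least}\\\hline
 2&\gamma(7)=42,\quad\gamma(13)=12,\quad\gamma(p)=p-1\ \ (37\le p\le61)&270\\
 3&\gamma(7)=6,\quad\gamma(p)=p-1\ \ (37\le p\le61)&280\\
 5&\gamma(p)=p-1\ \ (17\le p\le31)&374
\end{array}
\]
In any other characteristic $\Gamma\ge7\cdot130$. Thus $\Gamma\ge256$ in every case.
\end{proof}

\end{document}
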